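\documentclass[a4paper]{llncs}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\loopt}{{\scriptstyle\mathrm{LOOP}}}
\newcommand{\T}{{\scriptstyle\mathrm{T}}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\ninc}{\mathrm{ninc}}

\title{Ranking Template Synthesis by a Single Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that Leike and Heizmann's
template-based synthesis of termination arguments is sound and complete.
The proof covers all linear loop programs and all linear ranking templates,
over the rationals and over the reals.
The difficulty lies in Motzkin's Transposition Theorem, which the original
proof cites.
We prove it by one induction that treats strict and non-strict inequalities
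alike.
The inductive step constructs two points, each of which solves the system
with a different inequality relaxed, and adds them.
Neither Farkas' Lemma nor Fourier--Motzkin elimination is needed.
\end{abstract}


\section{Introduction}
\label{sec-introduction}

This paper concerns the correctness of a method for proving that loops
terminate.
The method, due to Leike and Heizmann~\cite{LH14,LH15}, applies to
\emph{linear loop programs}, whose transitions are described by strict and
non-strict linear inequalities.
Figure~\ref{fig-loop} shows such a program.

\begin{figure}[t]
\begin{center}
\begin{tabular}{l}
\textbf{while} ($r > 0$ \textbf{and} $w > 0$): \\
\qquad $r := r - w - 1$; \\
\qquad $w := w/2$;
\end{tabular}
\qquad\qquad
$\begin{aligned}
& r > 0 \;\land\; w > 0 \\
\land\; & r' = r - w - 1 \\
\land\; & w' = w/2
\end{aligned}$
\end{center}
\caption{A loop with a strict guard, and its transition formula.}
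\label{fig-loop}
\end{figure}

A \emph{linear ranking template} describes a family of well-founded
relations.
That some member of the family contains the loop's transition relation is an
$\exists\forall$-constraint, and the method rewrites it as an
$\exists$-constraint for an SMT solver.
The main result of \cite{LH14}, Theorems~2 and~3 there, has two parts.
\begin{itemize}
\item \emph{Soundness}: a solution of the $\exists$-constraint proves that
the loop terminates.
\item \emph{Completeness}: the $\exists$-constraint has a solution whenever
the $\exists\forall$-constraint has one.
\end{itemize}
Leike and Heizmann obtain both parts by citing Motzkin's Transposition
Theorem~\cite{Motzkin36,Schrijver86}.
The hard direction of that theorem is itself a special case of completeness
(Remark~\ref{rem-contains}).
A proof that shows all the work therefore has to prove Motzkin's Theorem,
and this is the part that we simplify.

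The shortest proofs known to us follow one of two routes.
The first proves a statement with a single distinguished inequality, such as
Farkas' Lemma~\cite{Bartl12,Gale60} or Tucker's Lemma~\cite{Tucker56}, and
then needs a second argument to allow several strict inequalities.
The other is Fourier--Motzkin elimination~\cite{Kuhn56}, which pairs every
lower bound on a variable with every upper bound and tracks which results
are strict.

Our proof (Section~\ref{sec-motzkin}) rests on the following observation
about homogeneous systems.
Suppose $u$ is a solution once the first inequality is made non-strict, and
$v$ is a solution once the second is made non-strict.
Then $u + v$ solves the original system.
Both points can be obtained from systems with one inequality fewer, by a
substitution that goes back to Gale and Tucker.
Summing solutions is also an old device~\cite{Tucker56}.
Our contribution is to use it \emph{inside} the inductive step.
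The transposition theorem then serves as its own induction hypothesis, no
auxiliary theorem of the alternative is needed, and the step never asks
whether an inequality is strict.

Soundness and completeness follow in Section~\ref{sec-synthesis}.
They do not depend on Section~\ref{sec-examples}, where we check briefly,
and without ordinals, that the concrete templates of \cite{LH14} are
well-founded.
Section~\ref{sec-related-work} compares our proof with earlier ones.


\section{Preliminaries}
\label{sec-preliminaries}

Throughout, $\K$ is $\mathbb{Q}$ or $\mathbb{R}$, and all variables,
parameters, and multipliers range over $\K$.
Vectors are compared componentwise.
The symbol $\rhd$ stands for $\geq$ or $>$.
The definitions in this section are those of \cite{LH14}.

\subsection{Linear Loop Programs}

A \emph{state} is a vector $x \in \K^n$.
A binary relation $R$ on states is \emph{well-founded} if no infinite
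sequence $x_0, x_1, \ldots$ has $(x_t, x_{t+1}) \in R$ for all $t$.

\begin{definition}[Linear Loop Program]
Write $z \in \K^{2n}$ for a pair of states $(x, x')$.
A \emph{linear loop program} is a relation
\[
\loopt(x, x') \;\equiv\;
\bigvee_{i \in I} \big( A_i z \leq b_i \;\land\; C_i z < d_i \big),
\]
where $I$ is finite and the matrices and vectors have entries in $\K$.
It \emph{terminates} if it is well-founded.
\end{definition}

\subsection{Linear Ranking Templates}

Let $D$ be a finite set of scalar parameters and $F$ a finite set of function
symbols.
For $f \in F$, the expression $f(x)$ abbreviates $s_f^T x + t_f$, with further
parameters $s_f \in \K^n$ and $t_f \in \K$.
An \emph{assignment} $\nu$ gives values to all of these parameters.

\begin{definition}[Linear Ranking Template]\label{def-template}
Let $\T(x, x')$ be a boolean combination of atoms
\[
\sum_{f \in F} \big( \alpha_f f(x) + \beta_f f(x') \big)
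+ \sum_{\delta \in D} \gamma_\delta\, \delta \;\rhd\; 0
\qquad (\alpha_f, \beta_f, \gamma_\delta \in \K).
\]
If the relation $\nu(\T)$ is well-founded for each assignment $\nu$, then
$\T$ is a \emph{linear ranking template}.
\end{definition}


\section{Motzkin's Transposition Theorem}
\label{sec-motzkin}

\subsection{Homogeneous Systems}

A system of inequalities is certainly unsolvable if we can add up
nonnegative multiples of them and get $0 > 0$.
We show that for homogeneous systems this is the only obstacle.

\begin{definition}[Refutation]
A \emph{homogeneous system} is a list of \emph{rows}
$h_1 \rhd_1 0$, \ldots, $h_m \rhd_m 0$,
where each $h_j \colon \K^N \to \K$ is linear.
A \emph{refutation} is a vector $y \in \K^m$ such that $y \geq 0$,
$\sum_j y_j h_j = 0$, and $y_j > 0$ for at least one strict row $j$.
\end{definition}

\begin{lemma}\label{lem-main}
A homogeneous system has a solution if and only if it has no refutation.
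\end{lemma}
\begin{proof}
A solution $z$ and a refutation $y$ together would give
$0 = \sum_j y_j h_j(z) > 0$.

For the converse we use induction on $m$.
The only unsolvable system with $m \leq 1$ is $0 > 0$, and $y = 1$ refutes
it.
So take a system with $m \geq 2$ rows and no refutation.
We construct a point $u$ that satisfies $h_1(u) \geq 0$ and all rows other
than the first.

Rows $2, \ldots, m$ have no refutation, so by induction they have a
solution~$p$.
If $h_1(p) \geq 0$, take $u = p$.
Otherwise scale $p$ by a positive factor so that $h_1(p) = -1$, and consider
the $m - 1$ rows
\begin{equation}\label{eq-reduced}
h_j + h_j(p)\, h_1 \;\rhd_j\; 0 \qquad (j = 2, \ldots, m).
\end{equation}
A refutation $(y_2, \ldots, y_m)$ of \eqref{eq-reduced} would extend to one
of the original system by $y_1 = \sum_{j \geq 2} y_j h_j(p) \geq 0$.
By induction, \eqref{eq-reduced} therefore has a solution~$q$.
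Take $u = q + h_1(q)\, p$.
Then $h_1(u) = 0$, and
$h_j(u) = h_j(q) + h_j(p)\, h_1(q) \rhd_j 0$ for $j \geq 2$.

By symmetry, some point $v$ satisfies $h_2(v) \geq 0$ and all rows other than
the second.
Every $h_j$ is nonnegative at both $u$ and $v$, and every row holds at one of
them at least.
Hence $u + v$ is a solution.
\qed
\end{proof}

\begin{example}
Consider the rows $z_1 - z_2 > 0$ and $z_2 > 0$.
The second has the solution $p = (0, 1)$, with $h_1(p) = -1$.
System \eqref{eq-reduced} is $z_1 > 0$, and its solution $q = (1, 0)$ gives
$u = (1, 1)$.
The first row has the solution $v = (1, 0)$, which already satisfies
$h_2(v) \geq 0$.
Neither $u$ nor $v$ solves both rows, but $u + v = (2, 1)$ does.
\end{example}

\subsection{Systems with Constant Terms}

Written out for a system with constant terms, Lemma~\ref{lem-main} is the
form of Motzkin's Theorem that the synthesis method uses.

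\begin{theorem}[Motzkin's Transposition Theorem]\label{thm-motzkin}
The system $Az \leq b \,\land\, Cz < d$ has no solution over $\K$ if and only
if there are vectors $\lambda$ and $\mu$ over $\K$ with
\begin{equation}\tag{M}\label{eq-motzkin}
\begin{aligned}
& \lambda \geq 0 \;\land\; \mu \geq 0
  \;\land\; \lambda^T A + \mu^T C = 0 \\
\land\; & \lambda^T b + \mu^T d \leq 0
  \;\land\; ( \lambda^T b < 0 \;\lor\; \mu \neq 0 ).
\end{aligned}
\end{equation}
\end{theorem}
\begin{proof}
The system is solvable exactly when the homogeneous system
\[
\tau b - Az \geq 0, \qquad \tau d - Cz > 0, \qquad \tau > 0
\]
in $(z, \tau)$ is solvable: set $\tau = 1$, or divide by $\tau$.
A refutation of the latter is a triple $(\lambda, \mu, \kappa) \geq 0$ with
$\lambda^T A + \mu^T C = 0$, with $\kappa = -(\lambda^T b + \mu^T d)$, and
with $\kappa > 0$ or $\mu \neq 0$.
Substituting for $\kappa$ gives \eqref{eq-motzkin}, because
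$\kappa = -\lambda^T b$ when $\mu = 0$.
Now apply Lemma~\ref{lem-main}.
\qed
\end{proof}


\section{Examples of Ranking Templates}
\label{sec-examples}

To use a particular formula as a template, one has to know that its instances
are well-founded.
Leike and Heizmann show this by building ordinal-valued ranking functions.
If only termination is wanted, it suffices to look at the tail of an infinite
sequence.
The formulas below have the syntactic form required by
Definition~\ref{def-template}.

\subsection{Multiphase and Lexicographic Templates}

We treat these two templates together, through their composition
\cite[Fig.~2]{LH14}.

\begin{definition}[Lexicographic Multiphase Template]\label{def-multilex}
For $1 \leq i \leq k$ and $1 \leq j \leq \ell$, take a function symbol
$f_{i,j}$ and a parameter $\delta_{i,j}$.
Put $f_{i,0} = 0$ and
\begin{align*}
\dec_i \;&\equiv\; \bigwedge_{j=1}^{\ell} \big(
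  f_{i,j}(x') < f_{i,j}(x) - \delta_{i,j} \;\lor\; f_{i,j-1}(x) > 0 \big), \\
\ninc_i \;&\equiv\; \bigwedge_{j=1}^{\ell} \big(
  f_{i,j}(x') \leq f_{i,j}(x) \;\lor\; f_{i,j-1}(x) > 0 \big).
\end{align*}
The \emph{lexicographic multiphase template} is
\[
\Big( \bigwedge_{i,j} \delta_{i,j} > 0 \Big)
\land \Big( \bigwedge_{i} \bigvee_{j} f_{i,j}(x) > 0 \Big)
\land \bigwedge_{i < k} \Big( \ninc_i \lor \bigvee_{e < i} \dec_e \Big)
\land \Big( \bigvee_{i} \dec_i \Big).
\]
\end{definition}
The case $k = 1$ is the $\ell$-phase template of \cite{LH14}, and the case
$\ell = 1$ is the $k$-lexicographic template.

\begin{lemma}\label{lem-multilex}
Every instance of the lexicographic multiphase template is well-founded.
\end{lemma}
\begin{proof}
Suppose an instance admits an infinite sequence, so that all $\delta_{i,j}$
are positive.
By the last conjunct there is a least $i$ such that $\dec_i$ holds at
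infinitely many steps.
Discard a prefix so that no $\dec_e$ with $e < i$ holds any more.
Then $\ninc_i$ holds at every step.
For $i < k$ this is the third conjunct; for $i = k$ the last conjunct gives
$\dec_k$, which implies $\ninc_k$.

If $f_{i,j-1} \leq 0$ from some state on, then from that state on $f_{i,j}$
never rises, and it falls by more than $\delta_{i,j}$ infinitely often.
So $f_{i,j} \leq 0$ from some later state on.
Starting from $f_{i,0} = 0$, we reach a state at which none of
$f_{i,1}, \ldots, f_{i,\ell}$ is positive.
This contradicts the second conjunct.
\qed
\end{proof}

\subsection{Piecewise Template}

\begin{definition}[Piecewise Template]
The \emph{$k$-piece template} has a parameter $\delta$ and function symbols
$f_i, g_i$ for $1 \leq i \leq k$.
It is the formula
\begin{align*}
& \delta > 0
  \;\land\; \Big( \bigwedge_i f_i(x) > 0 \Big)
  \;\land\; \Big( \bigvee_i g_i(x) \geq 0 \Big) \\
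\land\; & \bigwedge_{i,j} \big(
  g_i(x) < 0 \;\lor\; g_j(x') < 0 \;\lor\; f_j(x') < f_i(x) - \delta \big).
\end{align*}
\end{definition}

\begin{lemma}
Every instance of the $k$-piece template is well-founded.
\end{lemma}
\begin{proof}
Given an infinite sequence $x_0, x_1, \ldots$ in an instance, choose for each
$t$ an index $i_t$ with $g_{i_t}(x_t) \geq 0$.
The numbers $f_{i_t}(x_t)$ are positive and fall by more than $\delta > 0$ at
each step, which is impossible.
\qed
\end{proof}


\section{Correctness of the Synthesis Method}
\label{sec-synthesis}

Let $\loopt$ be any linear loop program and $\T$ any linear ranking template.
The \emph{$\exists\forall$-constraint} asks for an assignment $\nu$ with
\begin{equation}\label{eq-inclusion}
\forall x, x'.\;
\big( \loopt(x, x') \rightarrow \nu(\T)(x, x') \big).
\end{equation}

\subsection{The Transformed Constraint}

We recall the transformation of \cite[Sect.~5.1]{LH14}.
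The negation of an atom is equivalent to an atom, so $\T$ has a conjunctive
normal form $\bigwedge_{j \in J} \bigvee_{\ell \in L_j} \T_{j,\ell}$ in which
every $\T_{j,\ell}$ is an atom.
For $i \in I$ and $j \in J$, let $S_{ij}$ be the system
\[
A_i z \leq b_i \;\land\; C_i z < d_i
\;\land\; \bigwedge_{\ell \in L_j} \neg \T_{j,\ell}(z).
\]
It says that $z = (x, x')$ lies in disjunct $i$ of the loop and violates
clause $j$ of the template.
Its rows are strict or non-strict linear inequalities in $z$, with
coefficients that depend on the parameters.
Let $M_{ij}$ be the formula \eqref{eq-motzkin} for $S_{ij}$, written with
fresh variables $\lambda_{ij}$ and $\mu_{ij}$.
The \emph{transformed $\exists$-constraint} is
\[
\Psi \;\equiv\; \bigwedge_{i \in I} \bigwedge_{j \in J} M_{ij}.
\]
Its unknowns are the parameters and the multipliers $\lambda_{ij}, \mu_{ij}$.

\begin{example}
For $k = \ell = 1$, Definition~\ref{def-multilex} reduces to the template
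$\delta > 0 \land f(x) > 0 \land f(x') < f(x) - \delta$
for linear ranking functions~\cite{PR04}.
Take the loop of Figure~\ref{fig-loop}, with $f(r, w) = r$ and $\delta = 1$.
The system for the first clause contains the row $0 \leq -1$.
The system for the second contains $-r < 0$ and $r \leq 0$.
The system for the third contains
\[
-w < 0, \qquad r' - r + w \leq -1, \qquad r - r' \leq 1.
\]
Giving these rows the multiplier $1$ and all others the multiplier $0$
satisfies $\Psi$.
\end{example}

\subsection{Soundness and Completeness}

\begin{theorem}[Soundness]\label{thm-soundness}
The parameter values $\nu$ in any solution of $\Psi$ satisfy
\eqref{eq-inclusion}.
In particular, $\loopt$ terminates whenever $\Psi$ is satisfiable.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm-motzkin}, no system $\nu(S_{ij})$ has a solution.
So no transition of the loop violates a clause of $\nu(\T)$, which is
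\eqref{eq-inclusion}.
An infinite sequence in $\loopt$ would thus be an infinite sequence in the
well-founded relation $\nu(\T)$.
\qed
\end{proof}

\begin{theorem}[Completeness]\label{thm-completeness}
Every assignment $\nu$ that satisfies \eqref{eq-inclusion} extends to a
solution of $\Psi$.
\end{theorem}
\begin{proof}
By \eqref{eq-inclusion}, no system $\nu(S_{ij})$ has a solution.
Theorem~\ref{thm-motzkin} gives multipliers that satisfy $\nu(M_{ij})$.
Different pairs $(i, j)$ share no multipliers, so these choices together
satisfy $\Psi$.
\qed
\end{proof}

\begin{remark}\label{rem-contains}
Any proof of completeness also proves the hard direction of
Theorem~\ref{thm-motzkin}.
The atom $0 > 0$ defines the empty relation, so it is a linear ranking
template.
For this template and the loop $Ax \leq b \land Cx < d$, formula
\eqref{eq-inclusion} says that these inequalities have no solution.
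The constraint $\Psi$ is \eqref{eq-motzkin}, apart from an irrelevant
multiplier for the row $0 \leq 0$.
\end{remark}


\section{Related Work}
\label{sec-related-work}

The templates, the transformation, and Theorems~\ref{thm-soundness}
and~\ref{thm-completeness} are due to Leike and Heizmann~\cite{LH14}.
Their journal article~\cite{LH15} adds further templates, composition rules,
and lasso programs.
Both versions take Motzkin's Theorem from Schrijver's
book~\cite[Cor.~7.1k]{Schrijver86}.
There it is reached through Farkas' Lemma from the fundamental theorem of
linear inequalities, which is proved by showing that a pivoting procedure
terminates.

The closest precursor of Lemma~\ref{lem-main} is Tucker's
proof~\cite{Tucker56}, which has three stages.
An induction with the substitution \eqref{eq-reduced} yields primal and dual
solutions that are strictly complementary in one distinguished row.
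Summing over all choices of that row yields solutions that are strictly
complementary in every row.
The transposition theorem is then deduced from this.
We take both the substitution and the idea of summing from that proof.
Adding two points within the induction makes both complementarity statements
unnecessary.

Gale~\cite{Gale60} and Bartl~\cite{Bartl12} use the same substitution to
prove Farkas' Lemma.
Bartl's proof is the shortest we know, and Dvorak and
Kolmogorov~\cite{DK26} have formalized it in Lean.
These inductions carry a distinguished linear form along with a list of
non-strict rows.
Systems with several strict rows, such as the $S_{ij}$, then require a
separate reduction, by a slack variable or by one application of the lemma
per strict row.
Our induction needs neither the distinguished form nor the reduction, and it
contains Farkas' Lemma over $\K$ as the case of one strict row.

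Kuhn~\cite{Kuhn56} handles mixed systems directly by Fourier--Motzkin
elimination, without homogenizing.
An elimination step sorts the rows into three classes by the sign of a
coefficient, combines all pairs of opposite sign, and decides which
combinations are strict.
To lift a solution, one must then fit a value between the largest lower bound
and the smallest upper bound, which may be absent, strict, or equal.
Our step has none of this bookkeeping.
Each remaining row keeps its index and its relation symbol, solutions are
lifted by an explicit formula, and the only case distinction is the sign of
$h_1(p)$.

Conforti, Di Summa, and Zambelli~\cite{CDZ07} prove Farkas' Lemma through
minimally infeasible systems; von Stengel~\cite{vS22} gives an exposition.
They too combine points that each miss a single row.
Their argument concerns non-strict systems, and it ends with an appeal to the
theorem of the alternative for linear equations.
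Bottesch, Haslbeck, and Thiemann~\cite{BHT19} derive Motzkin's Theorem in
Isabelle/HOL from a verified simplex algorithm.

The reasoning in Lemma~\ref{lem-multilex}, in which one function after
another becomes non-positive for good, is that of the eventually negative
expressions of Bradley, Manna, and Sipma~\cite{BMS05}.


\end{document}
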